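# The quartic density of states in the glassy phase of the KHGPS model, and its breakdown at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law $\mathcal D(\omega)\sim\omega^4$ is observed in the replica-symmetry-broken (RSB) phase of the KHGPS model of interacting anharmonic oscillators. Its published explanations rely on a simplified model or on assumptions about the local fields. We derive it from the zero-temperature Parisi equations, without a scaling ansatz and without restricting the coupling or the external field. Whenever the distribution of effective stiffnesses is continuous and positive at zero, the ground state has $\mathcal D(\omega)\simeq\mathcal A\,\omega^4$, and we give a formula for $\mathcal A>0$. The central step shows that double wells keep the harmonic part of the replicon strictly positive. We also show that the quartic law does not fill the glassy phase: at strong coupling every effective potential is a double well, and a gap reopens.

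## I. Introduction

Glasses have soft, quasilocalized vibrations with no counterpart in crystals. In a wide range of computer models their density grows as $\omega^4$ [1,2]. Phenomenological theories trace this exponent to the global minima of nearly quartic local potentials [3–5]. They need a finite density of such potentials, and interactions could deplete it.

The KHGPS model [6–8] is a mean-field setting in which this question can be decided. Rainone *et al.* observed the quartic law in simulations and asked for a proof and for its conditions of validity [7]. Bouchbinder *et al.* derived it on part of the boundary of the replica-symmetric phase [8]. Pettinari, Lerner and Düring then showed that the exponent on that boundary depends on the stiffness distribution [9]. Using simulations and a variant of the model without RSB, they argued that universality returns inside the glassy phase, and they left the derivation open. Further evidence from quenches appears in Ref. [10].

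The closest analytical work is that of Folena and Urbani [11], who obtained the full RSB equations. They identified the range of stiffness shifts for which the spectrum should be gapless, and argued for $\omega^4$ just beyond the transition. Their argument makes two assumptions:

1. The double wells have a linear pseudogap, so that they carry a finite part of the replicon.
2. The density of local fields is positive at zero stiffness and zero field.

We remove both assumptions, at any coupling.

Section II recalls the RSB solution and states the result. Section III shows that the double wells carry a finite part of the replicon. Section IV derives the spectrum, and Sec. V discusses the scope of the result. The estimates are proved in the Appendices.

## II. The KHGPS model

The Hamiltonian and its Hessian are

$$\mathcal H=\sum_i\Big(\frac{\kappa_i}{2}x_i^2+\frac{x_i^4}{24}-hx_i\Big)+\sum_{i<j}J_{ij}x_ix_j,\qquad \mathcal M_{ij}=J_{ij}+\delta_{ij}\Big(\kappa_i+\frac{x_i^2}{2}\Big).\tag{1}$$

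The $J_{ij}$ are centered Gaussians of variance $J^2/N$. The stiffnesses have a bounded density $P(\kappa)$, whose support has endpoints $0\le\kappa_m<\kappa_M<\infty$.

### A. A brief review of the replica-symmetry-broken solution

Each oscillator acquires an effective stiffness $m=\kappa-\theta$, with $\theta=J^2\chi$, and feels a cavity field $H$. Define

$$V_m(x)=\frac m2x^2+\frac{x^4}{24},\qquad f_m(H)=\max_x\,[Hx-V_m(x)],$$

and let $x_m(H)$ be the maximizer. For $m<0$ it jumps between $\pm\sqrt{6|m|}$ at $H=0$. In terms of $x=x_m(H)$ and the curvature $a=m+x^2/2$,

$$x^2\le3a,\qquad dm\,dH=a\,da\,dx.\tag{2}$$

We label the levels of the hierarchy by the field variance $s\in[0,\tau]$ that remains to be resolved. The order parameter is a nonnegative, nonincreasing, integrable function $\gamma(s)$. We write $\gamma(s)=\nu((s,\tau])$ for a measure $\nu$, and $\Gamma(s)=\int_0^s\gamma$. The Parisi equation is

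$$\partial_s\Phi_m=\tfrac12\big(\Phi_m''+\gamma\,\Phi_m'^2\big),\qquad\Phi_m(0,X)=f_m(X).\tag{3}$$

Put $u=\Phi_m'$ and $C=\Phi_m''$. The cavity field is the endpoint $H=X_0$ of a diffusion that runs towards decreasing $s$:

$$dX=\gamma\,u\,|ds|+dB,\qquad X_\tau=h.\tag{4}$$

We write $u_s$ and $C_s$ for values along this path. Brackets average over the path and over $\kappa$, while $E$ averages at fixed $m$. The self-consistency conditions are

$$\tau=J^2\langle x^2\rangle,\qquad\theta=J^2\langle1/a\rangle,\tag{5}$$

$$\mathcal G(s)\equiv\int_0^s\big[r-J^2\langle(x-u_r)^2\rangle\big]dr\ge0,\qquad\mathcal G=0\text{ on }\operatorname{supp}\nu.\tag{6}$$

This is the zero-temperature form of the solution of Ref. [11]. Equation (6) says that $\gamma$ minimizes the Parisi functional.

**Our starting point is this solution:** the empirical law of $(\kappa_i,x_i)$ in the ground state tends to that of $(\kappa,x)$. The underlying Parisi formula is a theorem for bounded soft spins with a common local potential [12]. We do not rederive it for Eq. (1). What follows holds for every solution of Eqs. (3)–(6).

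By Itô's formula [12,13], $du_s=C_s\,dB$, and $C_s$ has drift $-\gamma C_s^2|ds|$. Hence $\mathcal G''=1-J^2\langle C_s^2\rangle$. Call $s\in\operatorname{supp}\nu\cap(0,\tau)$ a *contact point*. At such a point $\mathcal G'=0$ and $\mathcal G''\ge0$, so

$$J^2\langle C_s^2\rangle\le1,\qquad J^2\int_0^s\gamma(r)\langle C_r^2\rangle\,dr=\Gamma(s).\tag{7}$$

The second relation follows from $\int_0^s\gamma\,\mathcal G''=\int\mathcal G'(\min(r,s))\,\nu(dr)=0$.

The harmonic part of the replicon is

$$\Lambda=1-J^2\langle a^{-2}\rangle.\tag{8}$$

Since $C_s\to1/a$ as $s\to0$ (Appendix A1), Eq. (6) and Fatou's lemma give $\Lambda\ge0$.

### B. The density of states in the presence of double wells

Double wells are present when $\theta>\kappa_m$. Our main result is that, in this case and for any $J>0$ and $h$, the following statements hold.

**(i)** If $P$ is continuous and positive at $\theta$, then $\Lambda>0$. The density $\Pi$ of the cavity field at $H=0$ for $m=0$ is finite and positive. As $\omega\to0$,

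$$\mathcal D(\omega)=\big[1+o(1)\big]\,\frac{4\sqrt3\,P(\theta)\,\Pi}{\Lambda^{5/2}}\;\omega^4.\tag{9}$$

**(ii)** If $\theta$ lies outside the support of $P$, then $\Lambda>0$ and $\mathcal D(\omega)$ vanishes in a neighborhood of $\omega=0$.

For the family $P\propto(\kappa-\kappa_m)^\alpha$, $\alpha\ge0$, of Ref. [9], the spectrum is therefore quartic in the whole window $\kappa_m<\theta<\kappa_M$. It is gapped for $\theta>\kappa_M$.

### C. The phase diagram

Both cases occur, because

$$\frac{J^2}{\langle\kappa\rangle+6J+\frac12(6|h|)^{2/3}}\le\theta\le J.\tag{10}$$

The upper bound follows from Eq. (5), the Cauchy–Schwarz inequality and $\Lambda\ge0$.

For the lower bound, set $q=\langle x^2\rangle$. The ground state satisfies $\sum_ix_i\partial_i\mathcal H=0$, and the norm of $(J_{ij})$ tends to $2J$. Thus $q^2/6\le2Jq+|h|\sqrt q$, which gives $q\le12J+(6|h|)^{2/3}$. Now use $\theta\ge J^2/\langle a\rangle$ and $\langle a\rangle\le\langle\kappa\rangle+q/2$.

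For the uniform distribution on $[0,1]$ used in Refs. [7,10], Eq. (9) thus holds at least for all $0<J<1$ and every $h$. For the parameters $\alpha=1$, $\kappa_m=0.1$, $\kappa_M=1$, $h=0.1975$ of Ref. [9], the spectrum is gapped at least for all $J\ge6.21$.

## III. Double wells keep $\Lambda$ positive

Below, $K$ and $c$ denote positive constants that do not depend on $s$.

### A. Gain and loss

Let $\psi=E[1/a\,|\,X_s]$. At a contact point, Eq. (7) gives

$$\underbrace{\langle C_s^2-\psi^2\rangle}_{\text{gain}}\;\le\;\underbrace{\langle a^{-2}-\psi^2\rangle}_{\text{loss}}+\frac{\Lambda}{J^2}.\tag{11}$$

To prove $\Lambda>0$, it is enough to find one contact point where the gain exceeds the loss. In case (i) the two can be of the same order as $s\to0$, so we must keep track of constants.

Write the density of $X_s$ as $R_m(s,X)\,p_m(s,X)$, where $p_m$ evolves from the flat initial condition $p_m(\tau,\cdot)=1$. Appendix A2 shows that, for $s\le\tau/2$, $R$ is bounded and locally bounded below. It tends to a constant $R_0>0$ as $(m,s,X)\to0$. The depletion of small fields is therefore contained in $p$. We measure it by

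$$Y(m)=p_m(s,0),\qquad w(m)=Y(m)\exp\Big(-\frac12\int_0^s\gamma(r)\,C_m(r,0)\,dr\Big).\tag{12}$$

Both functions are at most 1 and nondecreasing in $m$.

### B. Three estimates

We first replace $P(\theta+m)R_m$ by the constant $P(\theta)R_0$. Appendix B6 justifies this step. We measure $m$, $a$ and $\Gamma$ in units of $s^{1/3}$, drop the common factor $P(\theta)R_0\,s^{1/6}$, and put $g=\Gamma(s)/s^{1/3}$. Appendices B1–B3 prove

$$\text{loss}\le\int_0^\infty w\,|\mathsf L'|\,da,\qquad\text{gain}\ge\int_0^\infty w\,|\mathsf D'|\,da+\frac{12}{\sqrt\pi}\int_{-\infty}^0|m|\,Y(m)\,dm.\tag{13}$$

The two terms in the gain come from single wells and from double wells, respectively. The functions $\mathsf L$ and $\mathsf D$ are

$$\mathsf L(a)=4.54\,\sigma(1-t)^{5/3},\qquad t=\frac{\sqrt a}{(a^{3/2}+\sigma^3)^{1/3}},\qquad\sigma=0.718\,\xi,\qquad\xi=x_{-g}(\sqrt5),\tag{14}$$

$$\mathsf D(a)=\pi\sqrt2\,g\int_a^\infty\frac{dm}{[\,b+(m-1-g)_+]^{3/2}},\qquad b=1.36+\frac{5g}{12}.\tag{15}$$

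In the original units, and for any bounded $P$, the double-well estimate reads

$$\langle C_s^2\rangle\ge\frac c{\sqrt s}\int_{m<0}P(\theta+m)\,|m|\,Y(m)\,dm.\tag{16}$$

If $\gamma$ were bounded, $Y$ would be bounded below (Appendix A2), and Eq. (16) would contradict $\mathcal G\ge0$. So $\gamma$ is unbounded, and contact points accumulate at $s=0$.

This settles $\Lambda>0$ in case (ii). There $a$ is bounded away from zero, and Appendix B3 gives a loss $O(s+\Gamma^3)$. By Eq. (A3) the gain is at least $2\Gamma\langle\psi^3\rangle\ge2\Gamma\chi^3$. If $\Lambda=0$, then $\Gamma\le Ks$ at all small contact points. This would make $\gamma$ bounded.

### C. The choice of scale

In case (i), let $g_*=\limsup_{s\to0}\Gamma(s)/s^{1/3}$. Between contact points, $g=c_1s^{-1/3}+c_2s^{2/3}$ with $c_1,c_2\ge0$. Hence

$$\frac{d^2g}{d(\ln s)^2}\ge\frac g9\quad\text{between contact points}.\tag{17}$$

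We also use integration by parts. With $\Delta=\mathsf L-\mathsf D$,

$$\int_0^\infty w\,\big(|\mathsf L'|-|\mathsf D'|\big)\,da=w(0)\Delta(0)+\int_0^\infty\Delta\,dw,\qquad dw\ge0.\tag{18}$$

*Case 1: $g_*>1.1$, including $g_*=\infty$.* By Eq. (17) there are arbitrarily small contact points with $g\ge1.1$. At these points $\mathsf L\le0.94\,\mathsf D$ for all $a$ (Appendix B5). By Eq. (18), the single-well gain alone exceeds the loss.

*Case 2: $0<g_*\le1.1$.* Take $s_n\to0$ with $g(s_n)\to g_*$. Maximize $g(s)-\frac{g_*}{20}\ln^2(s/s_n)$ over $|\ln(s/s_n)|\le1$. The maximizer satisfies $s/s_n\to1$, and by Eq. (17) it is a contact point. In units where $s=1$, and up to errors that vanish with $s_n$,

$$\Gamma(1)=g,\qquad\Gamma(r)\le g\,r^{1/3},\qquad\gamma(1^+)\le g/3\le\gamma(1^-).\tag{19}$$

This limits how fast the depletion varies with $m$. Appendix B4 gives a number $\ell_0>0$ such that, for $a\ge0\ge m$,

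$$w(a)\le\ell_0\,e^{\mu a},\qquad Y(m)\ge\ell_0\,e^{g^3/2-(\mu-g^2)|m|},\tag{20}$$

where $\mu=g\zeta^2/3$ and $\zeta=x_{-g}(\sqrt2)$.

Appendix B5 gives numbers $\Delta_0$ and $a_*$ with $\Delta(a)\le\Delta_0\,(1-\sqrt{a/a_*})_+$. The quantity in Eq. (18) is then at most $\Delta_0\int_0^1w(a_*z^2)\,dz\le\ell_0\mathsf N$. The double-well gain is at least $\ell_0\mathsf G$. Here

$$\mathsf N=\Delta_0\,\frac{2+e^{\mu a_*}}3,\qquad\mathsf G=\frac{12}{\sqrt\pi}\,\frac{e^{g^3/2}}{(\mu-g^2)^2}.\tag{21}$$

Appendix B5 verifies that $\mathsf N<\mathsf G$ for all $0<g\le1.1$.

*Case 3: $g_*=0$.* Fix a small $\epsilon>0$ and take any sufficiently small contact point. Appendix B4 gives $w(a)\le2\ell_0(1+a)^{K\epsilon}$ and $Y(m)\ge\ell_0e^{-K\epsilon|m|}$. The loss is at most $K\ell_0$, while the gain is at least $c\ell_0/\epsilon^2$. These constants do not depend on $\epsilon$.

In each case the gain exceeds the loss, so $\Lambda>0$.

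## IV. Recovering the quartic law

### A. The curvature distribution

Once $\Lambda>0$, the sum rule in Eq. (7) must be completed by nearly degenerate double wells. Equation (16) limits their number. Appendix C turns this observation into the bound

$$\Gamma(s)\le Ks^{3/8}.\tag{22}$$

Thus $\gamma(s)\le Ks^{-5/8}$. Because $5/8<2/3$,

$$\int r^{2/3}\,\nu(dr)=\frac23\int\gamma(r)\,r^{-1/3}dr<\infty.\tag{23}$$

This integral controls the depletion of nearly quartic wells. Let $S_{a,x}$ solve Eq. (3) with the initial condition

$$S_{a,x}(0,y)=\max_z\Big[yz-\frac a2z^2-\frac x6z^3-\frac{z^4}{24}\Big].\tag{24}$$

Appendix A3 shows that

$$p_m(0,H)=E\exp\Big(-\int S_{a,x}(r,B_r)\,\nu(dr)\Big).\tag{25}$$

Suppose $|x|\le(1-\epsilon)\sqrt{3a}$. By the arithmetic–geometric mean inequality, the potential in Eq. (24) is at least $\epsilon z^4/24$. The upper bound in Eq. (A1) then dominates $S_{a,x}(r,B_r)$ by a variable that does not depend on $(a,x)$. Its mean is at most $K_\epsilon(r^{2/3}+\Gamma(r)^2)=O(r^{2/3})$.

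By Eq. (23) and dominated convergence, as $a\to0$,

$$R_m\,p_m(0,H)\to\Pi=R_0\,E\exp\Big(-\int\Phi_0(r,B_r)\,\nu(dr)\Big)>0.\tag{26}$$

The excluded values of $x$ form a fraction $\epsilon$ of the range in Eq. (2), and $Rp$ is bounded there. Integrating over $x$ and letting $\epsilon\to0$, the density of curvatures is

$$\big[1+o(1)\big]\,A_0\,a^{3/2},\qquad A_0=2\sqrt3\,P(\theta)\,\Pi.\tag{27}$$

### B. The spectrum of the Hessian

The limiting spectral density $\rho$ is the free convolution of the law of $a+\theta$ with a semicircle of variance $J^2$. Correlations between the diagonal and the couplings do not affect this. For a fixed diagonal, a deviation of the spectral measure has probability $e^{-cN^2}$ [14]. To any given accuracy there are only $e^{O(N)}$ diagonals, so a union bound applies.

We use Biane's parametrization of this convolution [15]. For real $\eta_1$, let $\eta_2\ge0$ be the smallest number such that $\eta=\eta_1+i\eta_2$ satisfies $J^2\langle|a-\eta|^{-2}\rangle\le1$. Then

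$$\lambda=\theta+\eta-J^2\Big\langle\frac1{a-\eta}\Big\rangle=\eta\Big(1-J^2\Big\langle\frac1{a(a-\eta)}\Big\rangle\Big),\qquad\rho(\lambda)=\frac{\eta_2}{\pi J^2},\tag{28}$$

and $\eta_1\mapsto\lambda$ is an increasing homeomorphism of the real line. The second form of $\lambda$ uses Eq. (5). For $\eta_1\le0$ we have $\eta_2=0$, and $\eta_1=0$ maps to $\lambda=0$.

In case (ii), $a$ is bounded away from zero and $\Lambda>0$. Hence $\eta_2=0$ also for small positive $\eta_1$, which proves the gap.

In case (i), put $\eta_2=k\,\eta_1^{3/2}$ and let $\eta_1\downarrow0$. The region $|a-\eta_1|>\eta_1/2$ contributes $1-\Lambda$ to $J^2\langle|a-\eta|^{-2}\rangle$, by dominated convergence. By Eq. (27), the remaining region contributes $\pi J^2A_0/k$. The actual $\eta_2$ therefore has $k\to\pi J^2A_0/\Lambda$.

The remaining region contributes only $O(\sqrt{\eta_1}\,|\ln\eta_1|)$ to the last average in Eq. (28). Thus $\lambda\simeq\Lambda\eta_1$ and $\rho(\lambda)\simeq A_0\Lambda^{-5/2}\lambda^{3/2}$. Equation (9) follows from $\mathcal D(\omega)=2\omega\rho(\omega^2)$.

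## V. Discussion

Two facts produce the quartic law in the RSB phase. Double wells take a finite share of the marginality condition, so the Hessian inherits its lower edge from the local curvatures. The order parameter grows no faster than $s^{-5/8}$, which is too slow to deplete the nearly quartic wells. This confirms the mechanism proposed in Refs. [9,11], however far the system is from the transition.

What matters is a finite density of oscillators at zero effective stiffness. At strong coupling the shift $\theta$ passes the largest stiffness and a gap reopens, although there are still infinitely many levels of RSB.

The results concern the limiting density of states of the ground state, as described by Eqs. (3)–(6). They do not cover minima reached by a quench, and they do not exclude a vanishing fraction of modes inside the gap. We have not treated the boundary $\theta=\kappa_M$ or the crossover scale near the transition.

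## Appendix A: The Parisi diffusion

The inequalities below are obtained first for step functions $\gamma$ and smoothed initial data, for which Eq. (3) is solved by the Cole–Hopf transformation. They pass to the limit. Maximum-principle arguments of this kind are familiar for Ising spins; see, e.g., Ref. [16].

### 1. Comparison inequalities

The function $\Phi_m$ is even and convex. Both $\Phi_m'''$ and $\partial_mu$ are odd in $X$. They solve homogeneous linear parabolic equations, with nonpositive initial data on $X>0$. So on $X>0$, $C$ decreases with $X$ and $u$ decreases with $m$. In particular, $C_m(r,0)$ decreases with $m$. Since $u(s,\cdot)$ is concave on $X>0$ and tends to $x_m$, we have $C_s\to1/a$ almost surely.

The function $f_{m-\Gamma(s)}$ solves Eq. (3) without the term $\Phi''$. It is convex, and its derivative is concave on $X>0$. Its Gaussian average is a supersolution by Jensen's inequality. Comparison gives

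$$f_{m-\Gamma(s)}(X)\le\Phi_m(s,X)\le Ef_{m-\Gamma(s)}(X+B_s),\qquad|u|\le x_{m-\Gamma(s)}(|X|).\tag{A1}$$

The bounds on $\Phi$ hold equally for the potential in Eq. (24).

Let $Q=E[x^2|X_s=X]=-2\partial_m\Phi_m$, which increases with $|X|$. Multiply $V_m'(x)=X+B+\int\gamma u$ by $x$ and average. This gives $mQ+Q^2/6\le\sqrt{Q(X^2+s)}+\Gamma Q$, that is,

$$Q\le x_{m-\Gamma(s)}\big(\sqrt{X^2+s}\big)^2.\tag{A2}$$

The right side is concave in $X^2$.

Finally, $k(r)=E[C_r|X_s]$ satisfies $k'=\gamma E[C_r^2|X_s]\ge\gamma k^2$ and $k(0^+)\ge\psi$. Therefore

$$C_s\ge E\Big[\int_0^s\gamma C_r^2\,dr\,\Big|\,X_s\Big]\ge\gamma(s)(Q-u^2),\qquad\frac1\psi\ge\frac1{C_s}+\Gamma(s).\tag{A3}$$

### 2. The distribution of fields

The law of Eq. (4) has Girsanov density $\exp\int\gamma\,d\Phi$ with respect to Brownian motion. Integrating by parts and reversing time,

$$p_m(s,X)=E\exp\Big(-\int_{r>s}\big[\Phi_m(r,X+B_{r-s})-\Phi_m(s,X)\big]\nu(dr)\Big).\tag{A4}$$

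We need three properties of $p$.

(a) The Fokker–Planck equation also gives $p=E\exp(-\int\gamma C\,dr)$ along a diffusion with drift $-\gamma u$. Since $C$ decreases with $|X|$, monotone coupling shows that $p\le1$ increases with $|X|$. Moreover, $Y\ge\exp(-\int_s^\tau\gamma\,C(r,0)\,dr)$. As $C(r,0)=2\partial_r\Phi(r,0)$, this is bounded below when $\gamma$ is bounded.

(b) By Prékopa's theorem [17], $p\,e^{-\gamma(s)\Phi}$ is log-concave in $X$. It is also even, so

$$p(s,X)\le Y\exp\big(\gamma(s)[\Phi(s,X)-\Phi(s,0)]\big).\tag{A5}$$

(c) At $X=0$, the integrand in Eq. (A4) equals $\int_0^{|B_{r-s}|}u(r,X)\,dX+\frac12\int_s^rC(r',0)\,dr'$. This decreases with $m$. Hence $Y$ and $w$ increase with $m$.

We turn to $R$. Let $Z$ be the time reversal of the process with flat initial condition. Then $R_m(s,X)$ is the transition density of $Z$ from $(s,X)$ to $(\tau,h)$. At $s=\tau/2$ it is positive, bounded and Lipschitz, because the drift has bounded derivatives on $[\tau/2,\tau]$.

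The drift of $Z$ is $\partial_X\ln(pe^{-\gamma\Phi})$, which is odd and decreasing by (b). The flow therefore contracts distances, and $EZ_r^2\le X^2+r$. For $s\le r\le\tau/2$, the identity $R_m(s,X)=E\,R_m(r,Z_r)$ propagates the upper and Lipschitz bounds and gives a local lower bound. It also gives

$$|R_m(s,X)-R_m(r,0)|\le K\sqrt{X^2+r}.$$

At fixed $r>0$, $R_m(r,0)$ is continuous in $m$. So the limit $R_0>0$ exists.

### 3. The joint law of two levels

Fix the endpoint $H$, with its $x$ and $a$. Direct substitution in Eq. (3) shows that

$$\Phi_m\big(r,H-x\Gamma(r)+y\big)=f_m(H)+xy-\tfrac12x^2\Gamma(r)+S_{a,x}(r,y).$$

The process $y_r=X_r-H+x\Gamma(r)$ therefore has drift $\gamma S'$, and $S_{a,x}(0,0)=0$. Applying Eq. (A4) to $S$ gives Eq. (25).

In the same way, the flat joint density of $(X_s,H)$ is $\varphi_s(y)F(x,y)$. Here $y=X_s-H+x\Gamma(s)$, $\varphi_s$ is the Gaussian density of variance $s$, and

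$$F(x,y)=E\Big[\exp\Big(-\int S_{a,x}(r,B_r)\,\nu(dr)\Big)\Big|\,B_s=y\Big].$$

At fixed $a$, the initial condition (24) is jointly convex in $(x,y)$, and each Cole–Hopf step preserves this. By Prékopa's theorem $F$ is log-concave. Since $F(-x,-y)=F(x,y)$, its maximum is at the origin, where $S_{a,0}=\Phi_a$. Using $\Phi_a(r,B_r)\ge\Phi_a(r,0)$ for $r\le s$, we obtain

$$F(x,y)\le F(0,0)\le w(a).\tag{A6}$$

## Appendix B: The gain exceeds the loss

### 1. The gain from double wells

Let $m<0$, $x_0=\sqrt{6|m|}$ and $\pi_+(X)=\Pr(H>0\,|\,X_s=X)$. The drift increases with $X$, so $\partial H/\partial X_s\ge1$. Differentiating $u=E[x|X_s]$ gives $C\ge\psi+2x_0\pi_+'$.

The function $\pi_+$ is the distribution function of the starting point that the noise carries to $H=0$. Because the drift increases with $X$, adding a path $k$ to the noise moves this point by at most $\int|\dot k|\le\sqrt s\,\|\dot k\|_2$.

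Gaussian isoperimetry [18] then gives $\pi_+'\ge s^{-1/2}\varphi_1(\mathcal N^{-1}(\pi_+))$, where $\mathcal N$ is the standard normal distribution function. Hence $\int\pi_+'^2\,dX\ge1/(2\sqrt{\pi s})$, and this lower bound comes from $|X|=O(\sqrt s)$. As $p\ge Y$,

$$\int p\,(C^2-\psi^2)\,dX\ge\frac{12\,|m|\,Y(m)}{\sqrt{\pi s}}.$$

### 2. The gain from single wells

Set $s=1$ and let $m\ge0$. As a function of $(r,u)$, $A=1/C$ obeys

$$\partial_rA=-\tfrac12\partial_u^2(1/A)-\gamma,\qquad A(0,u)=m+u^2/2.$$

Define

$$\beta(r)=\big[(m-g)_+^3+\tfrac32r\big]^{1/3}+g-\Gamma(r).$$

Then $\beta(0)\ge m$ and $\beta'\ge1/(2\beta^2)-\gamma$. So $\beta(r)+u^2/2$ is a supersolution, and it bounds $A$ from above.

Write $\beta=\beta(1)$ and $z=g/\beta$. Since $C(r,0)\ge1/(\beta+g-\Gamma(r))$, Eq. (12) gives $Y\ge w\sqrt{1+z}$.

By Eq. (A3), $(C^2-\psi^2)\,dX\ge[1/A-A/(A+g)^2]\,du$, and the bracket decreases with $A$. Inserting $A\le\beta+u^2/2$ and integrating over $u$,

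$$\int p\,(C^2-\psi^2)\,dX\ge w\,\frac{\pi\sqrt2\,g}{\beta^{3/2}}\Big[\frac1{1+\sqrt{1+z}}+\frac1{2(1+z)}\Big].$$

The last bracket is at least $1/(1+5z/8)\ge(1+5z/12)^{-3/2}$. Also $\beta\le1.36+(m-1-g)_+$. The right side is therefore at least $w(m)\,|\mathsf D'(m)|$.

### 3. The loss

Run a second, independent copy of the diffusion from $X_s$, with noise $B$ and final curvature $a'$. The loss equals $\langle a^{-2}(1-a/a')_+^2\rangle$. By symmetry, take $x>0$ for the first copy. Write $\Gamma=\Gamma(s)$.

We first claim that $|X_s|\le H-x\Gamma+|y|$ for a variable $y$ with density at most $w(a)\varphi_s(y)$. If $H\ge x\Gamma$, this is Eq. (A6). Otherwise we use the reflection principle: the transition density from $X_s$ to $H>0$ is at most that from $|X_s|$. The claim then holds with $y=\operatorname{sgn}(X_s)\,(|X_s|-H+x\Gamma)$.

Let $u^*=\max_r|u_r|$ for the second copy, and let $n=|y|+\max|B|$. Apply Eqs. (4) and (A1) at the time of this maximum. They give

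$$V_m'(u^*)\le|X_s|+\max|B|+\Gamma u^*\le V_m'(x)+n+\Gamma(u^*-x).$$

Only the case $z=u^*-x>0$ contributes to the loss. Then $V_m'(u^*)-V_m'(x)\ge z^3/6$, so $z\le\xi_n\equiv x_{-\Gamma}(n)$. It follows that $V_m'(u^*)-V_m'(x)\le n+\Gamma\xi_n=\xi_n^3/6$.

Along the stable branch, $d(a^{3/2})/dH=3x/(2\sqrt a)\le L_m$. Here $L_m^2=9/2$ for $m\ge0$ and $L_m^2=27/4$ for $m<0$. Thus

$$a'^{3/2}\le a^{3/2}+L_m\,\xi_n^3/6.$$

If $F\ge0$ is increasing and concave on $[0,\infty)$, then $F^2$ is concave in the square of its argument. This applies to $1-a/a'$ as a function of $a'^{3/2}-a^{3/2}$, and to $\xi_n^3$ as a function of $n$. By Jensen's inequality we may therefore replace $L_m$ and $n$ by their root mean squares.

At fixed $a$, a fraction $\sqrt{2/3}$ of the range of $x$ has $m\ge0$. So the mean of $L_m^2$ is below $4.92$. Also $En^2\le5s$, because $E\max|B|=\sqrt{\pi s/2}$ and $E\max B^2\le2s$. Since $\sqrt{4.92}/6<0.718^3$, Eq. (2) gives

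$$\text{loss}\le\int w(a)\,\frac{2\sqrt3}{\sqrt a}(1-t^2)^2\,da=4\sqrt3\,\sigma\int w\,\frac{(1-t^2)^2}{(1-t^3)^{4/3}}\,dt.$$

Finally, $(1+t)^2(1+t+t^2)^{-4/3}\le1.09$, the maximum being at $t^2+3t=1$. This gives the first bound in Eq. (13). In the original units, $\mathsf L(a)=O(\sigma^6)=O(s+\Gamma^3)$ at fixed $a>0$.

### 4. The variation of the depletion with stiffness

Assume Eq. (19). Let $\tilde\nu$ be $\nu$ restricted to $r>1$, plus an atom at $r=1$ that brings its mass to $g/3$. By Eq. (A4),

$$\ell(m)\equiv Y(m)\,e^{-g\Phi_m(1,0)/3}=E\exp\Big(-\int\Phi_m(r,B_{r-1})\,\tilde\nu(dr)\Big).$$

Set $\ell_0=\ell(0)$. Since $\gamma\ge g/3$ on $(0,1)$, we have $w(a)\le\ell(a)$ for $a\ge0$.

The derivative $\partial_m\ln\ell$ is the average of $\frac12\int Q\,d\tilde\nu$ under the weight above. This weight is even and log-concave. The Brascamp–Lieb inequality [17] therefore bounds the average of $B_{r-1}^2$ by $r$.

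Use Eq. (A2), its concavity, and $-\partial_m(x_m^2)=2x^2/a\le6$. The average of $Q$ is then at most

$$x_{m-gr^{1/3}}(\sqrt{2r})^2\le6m_-+\zeta^2r^{1/3},$$

where $m_-=\max(-m,0)$. Two integrations by parts give

$$\int r^{1/3}\,d\tilde\nu=\frac g3+\frac29\int_1^\infty\big[\Gamma(r)-g\big]r^{-5/3}\,dr\le\frac{2g}3.$$

Hence $\partial_m\ln\ell\le g\,m_-+\mu$. For $m<0$, Eq. (A1) also gives $\Phi_m(1,0)\ge\frac32(|m|+g)^2$. Together these prove Eq. (20).

In Case 3, use $\nu$ restricted to $r>1$, and replace $g/3$ by $\gamma(1)$ in the definition of $\ell$. Now $\gamma(r)\le\epsilon r^{-2/3}$. For $m\ge0$, the average of $Q$ is at most $K\min(r^{1/3},r/m^2)$, so $\partial_m\ln\ell\le K\epsilon/(1+m)$. For $m<0$, the previous argument gives $Y\ge\ell_0e^{-K\epsilon|m|}$.

### 5. The numerical inequality

Let $g\le1.1$. In this range $\mathsf L$, $\mathsf D$, $\mu$ and $\mu-g^2=g^2+2\sqrt2\,g/\zeta$ all increase with $g$.

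The ratio $\mathsf L/\mathsf D$ decreases with $a$. Indeed, with $\hat a=(a^{3/2}+\sigma^3)^{2/3}$,

$$-\frac{\mathsf L'}{\mathsf L}=\frac{5(1+t+t^2)}{6\,t\,\hat a}\ge\frac5{2\hat a},\qquad-\frac{\mathsf D'}{\mathsf D}\le\frac1{2[b+(a-1-g)_+]}.$$

We have $\hat a\le6.4<5b$ for $a\le1+g$, and $d\hat a/da\le1$. So the first rate exceeds the second.

*The range $g\ge1.1$.* At $g=1.1$, $\mathsf L(0)<10.70$ and $\mathsf D(0)>11.43$. So $\mathsf L\le0.94\,\mathsf D$ for all $a$. In the original units, lowering $s$ at fixed $\Gamma$ lowers $\mathsf L$ and raises $\mathsf D$. The bound therefore holds for every $g\ge1.1$.

*The range $0.4\le g\le1.1$.* For $a\le1+g$,

$$\mathsf D(a)=\pi\sqrt2\,g\,b^{-3/2}\,(1+g+2b-a).$$

In this range both $\mathsf L$ and $-\mathsf D$ are convex in $\sqrt a$. So we may take $\Delta_0=\mathsf L(0)-\mathsf D(0)$ and any $a_*\le1$ with $\mathsf L(a_*)<\mathsf D(a_*)$.

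In each row of the table, $\mathsf L$, $\mu$ and $\mu-g^2$ are evaluated at the right endpoint, using the listed upper bounds on $\xi$ and $\zeta$. The quantities $\mathsf D$ and $e^{g^3/2}$ are evaluated at the left endpoint. Entries are rounded in the unfavorable direction.

| $g$ | $\xi$ | $\zeta$ | $a_*$ | $\mathsf L(a_*)$ | $\mathsf D(a_*)$ | $\mathsf N$ | $\mathsf G$ |
|---|---|---|---|---|---|---|---|
| 0.4–0.5 | 2.80 | 2.53 | 0.90 | 3.31 | 3.34 | 7.59 | 10.4 |
| 0.5–0.6 | 2.88 | 2.62 | 0.55 | 4.55 | 4.62 | 5.71 | 7.02 |
| 0.6–0.7 | 2.96 | 2.71 | 0.32 | 5.79 | 5.87 | 4.18 | 5.03 |
| 0.7–0.8 | 3.04 | 2.80 | 0.17 | 7.00 | 7.08 | 2.95 | 3.81 |
| 0.8–0.9 | 3.12 | 2.89 | 0.08 | 8.13 | 8.23 | 1.94 | 3.04 |
| 0.9–1.1 | 3.28 | 3.07 | 0.04 | 9.23 | 9.32 | 1.37 | 1.93 |

*The range $0<g\le0.4$.* Here $\xi\le2.72$ and $\zeta\le2.43$. Since

$$a^{3/2}(1-t)^{5/3}\le\tfrac13\sigma^3t^2(1-t)^{2/3}\le0.0745\,\sigma^3,$$

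we have $\mathsf L\le4.93\,a^{-3/2}$. For $a\ge1.55$, $\mathsf D\ge8g/\sqrt a$. Thus $\mathsf L(a_*)<\mathsf D(a_*)$ for $a_*=0.62/g$.

For $a\le a_*$ we have $\Delta\le\mathsf L-\mathsf L(a_*)$, which is convex in $\sqrt a$. We may therefore take $\Delta_0=\mathsf L(0)\le8.87$. Since $\mu a_*\le1.221$ and $\mu-g^2\le0.628$, we get $\mathsf N<16<17<\mathsf G$.

### 6. Restoring the true weights

The comparisons above are strict, so they tolerate a small relative error $\epsilon$.

The envelope $\Gamma(r)\le(g_*+\epsilon)r^{1/3}$ holds below some fixed $s_0$. Larger $r$ add only a bounded term to $\partial_m\ln\ell$ in the original units. Choose $\delta$ so small that this term is negligible over $|m|\le\delta$. Require also that $PR$ be within a factor $1\pm\epsilon$ of $P(\theta)R_0$ for $|m|,|X|\le\delta$ and small $s$.

For $a\le\delta$, the loss comes from $|X|\le\delta$, up to Gaussian tails. For $0\le m\le\delta$, the integral in Appendix B2 is concentrated on $u^2=O(\delta)$. The range $|X|\le\delta$ extends to $u^2\ge c\,\delta^{2/3}\gg\delta$. So Eq. (13) holds with factors $1\pm O(\epsilon)$ when its integrals are cut at $\delta$.

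In Cases 1 and 2, the loss from $a>\delta$ is $O(s+\Gamma^3)=o(\Gamma)$. The gain from $\delta/2\le m\le\delta$ is at least $c\Gamma$, because $w(\delta/2)\ge c$ by Appendix A2(a). A fraction $\epsilon$ of the gain absorbs this loss.

The cut also replaces $\Delta(a)$ in Eq. (18) by $\int_a^\delta(|\mathsf L'|-|\mathsf D'|)$. For $a\ge K\Gamma$ this is negative, since $|\mathsf L'|\le|\mathsf D'|/2$ there. For $a\le K\Gamma$ it differs from $\Delta(a)$ by $o(\mathsf D(a))$.

In Case 3, $\ell(\delta)\ge c$ implies $\ell_0\ge c\,s^{K\epsilon}$. The loss $O(s)$ from $a>\delta$ is then negligible compared with $\ell_0\,s^{1/6}$.

## Appendix C: The growth of the order parameter

Assume $\Lambda>0$ and let $s$ be a small contact point. Put $\Gamma=\Gamma(s)$, $X_*=s^{2/5}$ and $I=\int_0^s\gamma C_r^2\,dr$. Equation (7) gives $\langle I\rangle=\Gamma/J^2$. Define the event

$$\mathcal E=\big\{|X_s|\ge X_*,\ \ |m|+|X_s|^{2/3}\ge2\Gamma\big\}.$$

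### 1. Regular oscillators

Since $C$ decreases on $X>0$,

$$(X/4)^2\,C(r,X)\le\Phi(r,X)-2\Phi(r,3X/4)+\Phi(r,X/2).$$

Insert Eq. (A1), and use $f_m''(X)\le K/(|m|+|X|^{2/3})$ for $X\ne0$. For $r\le s$ and $|X|\ge X_*/2$, the Gaussian weight of the kink at the origin is smaller than any power of $s$. In this range we obtain

$$C(r,X)\le\frac K{|m-\Gamma(r)|+|X|^{2/3}}.$$

On $\mathcal E$, stop the path if $|X_r|$ falls to $|X_s|/2$. The drift points outwards, so this has probability at most $2e^{-X_*^2/8s}$. By Eq. (A3), the part of $I$ after the stop has conditional mean at most $KX_*^{-2/3}$. It therefore contributes $o(\Gamma)$.

The part before the stop is at most $K\Gamma(|m|+|X_s|^{2/3})^{-2}$. After division by $\Gamma$ this is uniformly integrable, because $(m,X_s)$ has a bounded density. Also $I/\Gamma\to a^{-2}$ almost surely. Hence $\langle I\,1_{\mathcal E}\rangle=\Gamma(\langle a^{-2}\rangle+o(1))$. Using Eq. (A3) and $C\,dX=du$ on the complement,

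$$\frac{\Lambda\,\Gamma}{2J^2}\le\langle C_s\,1_{\mathcal E^c}\rangle\le K\int dm\,P(\theta+m)\int_{\mathcal E^c}p\,du.\tag{C1}$$

### 2. Nearly degenerate oscillators

By Eq. (A1) and $p\le1$, the region $|m|+|X|^{2/3}<2\Gamma$ contributes $O(\Gamma^{3/2})$ to Eq. (C1).

It remains to treat $|X|<X_*$. There $|u|\le x_{m'}(X_*)$, where $m'=m-\Gamma$. The range $m'\ge-X_*^{2/3}$ contributes $O(X_*|\ln X_*|)$.

For $m'<-X_*^{2/3}$, start the diffusion at $X_s=0$. Put

$$v^2=Q(s,0),\qquad M=E[xB]\le v\sqrt s,\qquad U=\int_0^s\gamma\,(v^2-Eu_r^2)\,dr\ge0.$$

Itô's formula gives $E[xH]=M+\Gamma v^2-U$ and $\Phi(s,0)=Ef_m(H)-\frac12(\Gamma v^2-U)$. The first identity reads

$$v^2(v^2+6m')=6M-6U-\operatorname{Var}(x^2).$$

The second, together with $\Phi(s,0)\ge\frac32m'^2$, gives

$$(v^2+6m')^2+\operatorname{Var}(x^2)+12U\le24M.$$

Since $|m'|\gg s^{1/3}$, the last inequality implies $v^2\simeq6|m'|$. The two together give $v^2(v^2+6m')\ge-18M$. Hence $v\ge\sqrt{6|m'|}-K\sqrt s/|m'|$.

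The range $v<|u|\le x_{m'}(X_*)$ thus has length at most $KX_*/|m'|$. It again contributes $O(X_*|\ln X_*|)$.

For $|u|<v$, Eq. (A3) gives $C\ge\gamma(s)(v^2-u^2)$. Since $d\Phi=u\,du/C$, Eq. (A5) yields $p\le Y(1-u^2/v^2)^{-1/2}$. Therefore

$$\int_{|u|<v}p\,du\le\pi vY\le K\sqrt{|m'|}\;Y(m).$$

We now integrate over $m$. The range $|m|\le\max(\Gamma,s^{1/4})$ gives $O(\Gamma^{3/2}+s^{3/8})$. In the remaining range, $m<0$ and $\sqrt{|m'|}\le\sqrt2\,|m|\,s^{-1/8}$. Equations (7) and (16) bound its contribution by $O(s^{3/8})$.

Altogether, $\Lambda\Gamma\le K(s^{3/8}+\Gamma^{3/2})$. As $\Gamma\to0$, this proves Eq. (22) at small contact points. Between them $\Gamma$ is affine and $s^{3/8}$ is concave, so Eq. (22) holds for all $s$.
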